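# Asymptotically distribution-free goodness-of-fit testing for point processes without stationarity or regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that one path of a point process, with at most $n$ events, is observed, and that the null hypothesis is a set of conditional intensities. We assume only that this set can be bracketed by $\exp(o(\sqrt n))$ predictable processes. By an online balancing scheme we construct a test process that converges weakly to a standard Wiener process, uniformly over the null. The point process may be nonstationary or supercritical, and the null may be infinite-dimensional, nonsmooth or unidentified. We give a lower bound for the power against root-$n$ alternatives, and show that the order $o(\sqrt n)$ cannot be relaxed. In regular ergodic models the construction reproduces the efficient score, and a supplementary statistic gives consistency against all stationary ergodic alternatives under an integrability condition. As an application, we test the Hawkes hypothesis with unknown kernel and unknown time-varying baseline, at subcritical, critical and supercritical branching ratios alike.

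## 1. Introduction

Point process models for earthquakes, trades or infections are specified through a conditional intensity $\lambda$, and their fit must usually be judged from a single path. If $\lambda$ were known, this would be easy, because $\int f\,(dN-\lambda\,dt)$ is a martingale for every bounded predictable $f$. In practice $\lambda$ is only hypothesized to lie in some family. Substituting an estimate, as in the residual analysis of Ogata (1988), changes the limit law in a model-dependent way.

Baars, Can and Laeven (2025) remove this dependence for stationary ergodic parametric models. They apply the transformation of Khmaladze (1981) to the compensated counting process and obtain a Wiener limit. Can, Khmaladze and Laeven (2026) treat large populations, in which the normalized intensity and the score have deterministic limits. Kling and Vetter (2024) propose a bootstrap and prove its validity for Poisson processes. Tests within parametric and locally stationary Hawkes families are studied by Bonnet et al. (2024) and Deschatre et al. (2025).

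Three problems remain.

1. **Nonstationarity.** The above approaches need the information in the sample to stabilize. Baars et al. (2025, Section 8) leave nonstationary nulls open. Without stabilization, score statistics need not be asymptotically normal, as the unit root autoregression shows.
2. **Nonparametric nulls.** Rejecting an exponential Hawkes model does not tell us whether the kernel or the Hawkes mechanism is at fault.
3. **Power.** Under a stationary alternative at distance $T^{-1/2}$, where $T$ is the length of the record, the compensated counting process acquires only a linear drift. The transformation of Baars et al. removes that drift, so their test process has the same limit as under the null.

In this paper we address the three problems with one construction. Its only requirement is that the null has bracketing entropy $o(\sqrt n)$. It uses no law of large numbers for the intensity, no derivatives, and no limit theorem for an estimator. The test process is asymptotically a standard Wiener process (Theorem 1). It has root-$n$ power against departures that the model cannot imitate over short stretches of time (Theorem 2), and the entropy condition is sharp for this pair of statements (Theorem 3). In regular ergodic models nothing is lost relative to the efficient score (Theorem 4), and the complete test is consistent against ergodic alternatives (Theorem 5). Theorem 6 treats the nonparametric, nonstationary Hawkes null.

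The idea is to modify the direction $f$ as the data arrive. Two exponentially weighted forecasters track the intensities for which the statistic is accumulating positive or negative bias, and their difference is subtracted from $f$. A deterministic inequality (Lemma 2) then controls both the bias and the amount of signal removed.

Several ingredients come from earlier work. Orthogonalized scores go back to Neyman (1959); see Bickel et al. (2006) for goodness of fit, and Christgau et al. (2023) for independent copies of a counting process. Hirshberg and Wager (2021) balance weights over a function class for i.i.d. data. The closest precedent is online debiasing (Deshpande et al., 2018; Khamaru et al., 2021), which builds predictable weights for adaptive linear regression. Our potential argument is of the kind used in balancing games, online learning and defensive forecasting (Spencer, 1977; Cesa-Bianchi and Lugosi, 2006; Vovk et al., 2005). The information clock is that of Lai and Siegmund (1983). Universal inference (Wasserman et al., 2020) also needs no regularity, but it is conservative. What is new here, to our knowledge, is an exact Gaussian limit with root-$n$ power for arbitrary nonlinear nulls under arbitrary feedback.

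Section 2 states the assumptions. Section 3 constructs the test process and Section 4 the test. Section 5 studies power, Section 6 gives examples, and Section 7 discusses limitations. Proofs are in the Appendix.

## 2. Problem setup and assumptions

Let $N$ have events $(t_i,x_i)$, with $0<t_1<t_2<\cdots$ and marks $x_i$ in a $\sigma$-finite measure space $(\mathbb X,\mathcal X,\nu)$. This includes multivariate and spatiotemporal processes. Let $\lambda(t,x)$ be the predictable intensity of $N$ for a filtration $(\mathcal G_t)$. The observed history $\mathcal H_t\subset\mathcal G_t$ contains the events up to time $t$ and possibly covariates. We observe up to
$$\tau=T\wedge t_n ,$$
where $T<\infty$ is deterministic. All objects may depend on $n$, and limits are taken as $n\to\infty$.

We abbreviate
$$\int_s^t g=\int_s^t\!\int_{\mathbb X}g(r,x)\,\nu(dx)\,dr,\qquad \int_s^t g\,dN=\sum_{s<t_i\le t}g(t_i,x_i).$$
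Integrals without limits are over $(0,\tau]$. The cumulative squared Hellinger distance is
$$\Delta_t(g,g')=\int_0^t(\sqrt g-\sqrt{g'})^2,\qquad \Delta=\Delta_\tau .$$

The null hypothesis $H_0$ is any set of laws that satisfies the following.

**Assumptions A.** There are strictly positive $(\mathcal H_t)$-predictable *candidates* $\lambda_1,\dots,\lambda_J$, an $(\mathcal H_t)$-predictable $\bar\lambda\ge\max_j\lambda_j$ with $\int\bar\lambda<\infty$, and a number $K\ge\max(1,\log J)$, such that:

(i) $K=o(\sqrt n)$.

(ii) Along every sequence $\mathbb P=\mathbb P_n$ of null laws, with probability tending to one there is an index $j_0$ for which $\lambda\le\lambda_{j_0}$ on $(0,\tau]\times\mathbb X$ and $\int(\lambda_{j_0}-\lambda)\le K$.

The index $j_0$ may be random, so $\lambda$ may have unobserved components. The proofs use (ii) only for the sequence at hand. When that sequence is arbitrary, the conclusions are uniform over $H_0$.

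We also fix an $(\mathcal H_t)$-predictable *direction* $f$ with $|f|\le1$, and tuning constants $B,L\ge1$ such that
$$B\to\infty,\qquad B^2LK=o(\sqrt n).$$
Put $R=B\sqrt n$ and $\eta=1/(18BL)$. Assumptions A and these choices are in force throughout, except in Theorem 3(ii).

## 3. Asymptotically distribution-free test process

The construction has three steps.

1. We predict $\lambda$ from the past by a mixture $\hat\lambda$ of the candidates.
2. We replace $f$ by a predictable weight $w$ such that $\int w\lambda_j$ is nearly the same for all candidates close to $\hat\lambda$.
3. We run the weighted residual process on the clock of its own observed information.

### 3.1. Predicting the intensity

Let $\Pi_t(g)=\prod_{0<t_i\le t}g(t_i,x_i)\exp(-\int_0^tg)$ be the likelihood of an intensity $g$. Define the prequential predictor (Dawid, 1984)
$$\hat\lambda(t,x)=\frac{\sum_j\Pi_{t-}(\lambda_j)\,\lambda_j(t,x)}{\sum_j\Pi_{t-}(\lambda_j)}.\tag{1}$$
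The following bound is of a standard type; compare van de Geer (1995).

**Lemma 1.** *Under $H_0$,*
$$\Delta(\hat\lambda,\lambda)+\Delta(\hat\lambda,\lambda_{j_0})=O_P(K),\qquad \int(\lambda+\hat\lambda)=O_P(n),\qquad \int|\hat\lambda-\lambda|=O_P(\sqrt{nK}).$$

### 3.2. Balancing the direction

Divide $(0,\tau]$ into blocks $(\sigma_b,\sigma_{b+1}]$ by
$$\sigma_0=0,\qquad \sigma_{b+1}=\tau\wedge\inf\Big\{t:\int_{\sigma_b}^t\bar\lambda\ge L\Big\}.$$
There are at most $1+L^{-1}\int\bar\lambda$ blocks. We write $\int_b$ for the integral over block $b$.

Suppose that $w$ is defined up to $\sigma_b$. Form the two probability vectors
$$p_b^\pm(j)\ \propto\ \exp\Big\{\eta\Big(\pm\int_0^{\sigma_b}w\lambda_j-B\,\Delta_{\sigma_b}(\lambda_j,\hat\lambda)\Big)\Big\}.\tag{2}$$
On block $b$, set
$$\lambda^\pm=\sum_jp_b^\pm(j)\lambda_j,\qquad w=\Big[f-R\,\frac{\lambda^+-\lambda^-}{\hat\lambda}\Big]_B,\tag{3}$$
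where $[\,\cdot\,]_B$ is truncation to $[-B,B]$. Then $w$ is $(\mathcal H_t)$-predictable.

The first term in (2) makes $\lambda^+$ and $\lambda^-$ favor candidates with extreme values of $\int w\lambda_j$, and (3) pushes those values together. The second term discounts candidates that the data have ruled out.

Let $\zeta=f-R(\lambda^+-\lambda^-)/\hat\lambda-w$ be the part lost by truncation, and let
$$\Sigma(t)=\sum_b\sum_j\big(p_b^+(j)+p_b^-(j)\big)\int_{\sigma_b\wedge t}^{\sigma_{b+1}\wedge t}\big(\sqrt{\lambda_j}-\sqrt{\hat\lambda}\big)^2 .$$

**Lemma 2 (balancing inequality).** *On every path, for all $t\le\tau$ and all $j,k$,*
$$\int_0^tw(\lambda_j-\lambda_k)+\frac B2\Sigma(t)+\frac1R\int_0^t\big(w^2-wf+B|\zeta|\big)\hat\lambda\ \le\ 36BLK+B\Delta_t(\lambda_j,\hat\lambda)+B\Delta_t(\lambda_k,\hat\lambda).\tag{4}$$

The first term on the left gives the size of the test. The other two give its power.

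### 3.3. The test process

Let $\hat\jmath$ minimize $\Delta(\lambda_j,\hat\lambda)$, and put
$$S(t)=\frac1{\sqrt n}\Big(\int_0^tw\,dN-\int_0^tw\lambda_{\hat\jmath}\Big),\qquad V(t)=\frac1n\int_0^tw^2\hat\lambda .\tag{5}$$
Let $\kappa(u)=\inf\{t\le\tau:V(t)>u\}$, with $\inf\emptyset=\tau$. The *test process* is
$$W(u)=S(\kappa(u))+\widetilde W(u)-\widetilde W(u\wedge V(\tau)),\qquad u\in[0,1],\tag{6}$$
where $\widetilde W$ is an independent Wiener process. It only continues the path once the information in the data is used up.

**Theorem 1.** *Along every sequence of null laws and for every direction $f$, the process $W$ converges weakly in $D[0,1]$ to a standard Wiener process.*

**Remark 1.** Theorem 1 alone would also hold for $w=0$. The portion of $W$ that comes from the data is measured by the observable quantity $V(\tau)$, which we bound from below in Sections 5 and 6. If the continuation is omitted, the test based on $\sup_u|W(u)|$ remains valid but may be conservative.

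## 4. Goodness-of-fit testing procedure

Any continuous functional of $W$ can be compared with Wiener quantiles. For definiteness we use $W(v)$ for a fixed $v\in(0,1]$.

To guard against gross misfit, we add a statistic with no asymptotic effect on the size, in the manner of Fan et al. (2015). Let $f_1,f_2,\dots$ be $(\mathcal H_t)$-predictable and bounded by one, and put
$$U=\min_j\ \sup_k\ 2^{-k}\Big|\int f_k\,dN-\int f_k\lambda_j\Big|.\tag{7}$$
Write $\Phi$ for the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

> **Algorithm 1.**
>
> **Input:** the path on $[0,\tau]$, the candidates, $f$, $(f_k)$, $v$ and a level $\alpha$.
>
> (i) Compute $\hat\lambda$ from (1).
>
> (ii) Compute $w$ block by block from (2)–(3).
>
> (iii) Compute $W$ from (5)–(6) and $U$ from (7).
>
> (iv) Reject $H_0$ if $|W(v)|>z_{\alpha/2}\sqrt v$ or $U>n^{3/4}$.

**Corollary 1.** *Along every sequence of null laws, the rejection probability of Algorithm 1 tends to $\alpha$.*

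## 5. Power and consistency under $H_1$

### 5.1. Local power without ergodicity

Let $\mathbb P$ be a sequence of null laws, and let $\psi$ be $(\mathcal G_t)$-predictable and bounded uniformly in $n$. The local alternative $\mathbb Q$ is obtained from $\mathbb P$ by the Girsanov change of measure that replaces $\lambda$ by $\lambda(1+\psi/\sqrt n)$ on $(0,\tau]$.

A measurable process $\phi$, not necessarily adapted, is called *blockwise orthogonal to the null* if $|\phi|\le C$ and
$$\Big|\int_b\phi\,(\lambda_j-\lambda)\Big|\le C\int_b(\sqrt{\lambda_j}-\sqrt\lambda)^2+r_b\qquad\text{for all }b,j.\tag{8}$$
Here $C$ is a constant, and the $r_b\ge0$ satisfy $\sum_br_b=O_P(K)$. Condition (8) says, without derivatives, that $\phi$ is orthogonal to the model to first order on each block.

**Theorem 2.** *The sequence $\mathbb Q$ is contiguous to $\mathbb P$, and the following hold.*

*(i) Under $\mathbb Q$, uniformly in $u\in[0,1]$,*
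$$W(u)=W^0(u)+D(u)+o_P(1),\qquad D(u)=\frac1n\int_0^{\kappa(u)}w\psi\hat\lambda ,$$
*where $W^0$ converges weakly to a standard Wiener process.*

*(ii) If $\psi=cf$ with $c\neq0$, then $D(u)/c\ge u\wedge V(\tau)-o_P(1)$, uniformly in $u$. Hence, if $V(\tau)\ge v-o_P(1)$, the lower limit of the power of Algorithm 1 is at least $\Phi(|c|\sqrt v-z_{\alpha/2})$.*

*(iii) For every $\phi$ that is blockwise orthogonal to the null,*
$$V(\tau)\ \ge\ \frac1n\int(2f\phi-\phi^2)\lambda-o_P(1).\tag{9}$$

If $\phi$ is the residual of $f$ after regression on the scores within each block, the right side of (9) is the normalized residual sum of squares. The entropy $K$ does not enter the power bound.

### 5.2. The entropy condition is sharp

Let $T=\lfloor n/2\rfloor$, $c>0$ and $\epsilon=c/\sqrt n$. Consider the null consisting of the Poisson processes with intensities
$$\lambda_1=1,\qquad \lambda_j(t)=1+\epsilon+\sqrt\epsilon\,\operatorname{sign}\sin(2^j\pi t),\quad 2\le j\le J.$$
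The alternative is the Poisson process of rate $1+\epsilon$. It is the local alternative to $\lambda_1$ with $f=1$ and $\psi=cf$. Take $\bar\lambda=2$ and $L=2$.

**Theorem 3.** *At $\lambda=\lambda_1$, the process $\phi=\mathbf 1\{\tau=T\}$ satisfies (8) with $C=6$ and $r_b=0$, for every $J$ and all large $n$. Moreover:*

*(i) If $\log J=o(\sqrt n)$, the test that rejects when $W(1/2)>z_\alpha/\sqrt2$ has limiting power $\Phi(c/\sqrt2-z_\alpha)$. This is the Neyman–Pearson bound for the simple null $\lambda_1$.*

*(ii) If $\log J\ge c\sqrt n$, every test of asymptotic level $\alpha$ has power at most $\alpha+o(1)$.*

As $c$ is arbitrary, no test can have the properties in Theorems 1 and 2 when Assumption A(i) is weakened to $K\le c\sqrt n$. The lower bound uses the mixture method of Ingster and Suslina (2003). A similar $\sqrt n$ barrier occurs in sparse regression (Cai and Guo, 2017).

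### 5.3. Efficiency in regular ergodic models

In the rest of this section, $N$ is defined on the whole line and $\mathcal X$ is countably generated. The filtrations $\mathcal G_t=\mathcal H_t$ are the history of $N$ on $(-\infty,t]$, and $T/n$ has a positive finite limit.

A *stationary predictable* process is a fixed measurable function of the mark and of the strict past seen from time $t$. For such a process $g$, write $\bar{\mathbb E}g=\mathbb E\int_{\mathbb X}g(0,x)\nu(dx)$. If $N$ is stationary and ergodic with finite rate, then $\tau/n$ converges to a constant $a>0$.

**Assumptions B.** The process $N$ is stationary and ergodic with intensity $\lambda=\lambda_{\theta_0}$, where $\theta_0$ is interior to a compact convex $\Theta\subset\mathbb R^m$. The $\lambda_\theta$ are positive and stationary predictable, and:

(i) $\theta\mapsto\lambda_\theta(t,x)$ is twice continuously differentiable, and $G=\sup_\theta(\lambda_\theta+|\dot\lambda_\theta|+|\ddot\lambda_\theta|)$ satisfies $\bar{\mathbb E}G<\infty$.

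(ii) The score $\dot\ell=\dot\lambda_{\theta_0}/\lambda$ has finite nonsingular information $\bar{\mathbb E}[\dot\ell\dot\ell^\top\lambda]$.

(iii) $\bar{\mathbb E}|\lambda_\theta-\lambda|>0$ for $\theta\ne\theta_0$.

Take a $1/n$-net $(\theta_j)$ of $\Theta$ of size $O(n^m)$, and put $\lambda_j=\lambda_{\theta_j}+G/n$ and $\bar\lambda=2G$. Assumptions A then hold for this law with $K=O(\log n)$.

Let $\langle g,g'\rangle=\bar{\mathbb E}[gg'\lambda]$, with norm $\|\cdot\|$. Let $\tilde g$ be the residual of $g$ after projection on the components of $\dot\ell$.

**Theorem 4.** *Grant Assumptions B, let $L\to\infty$, and let $f$ and $\psi$ be bounded and stationary predictable. Then $n^{-1}\int(w-\tilde f)^2\lambda\to0$ in probability, and*
$$\sup_{t\le\tau}\Big|S(t)-\frac1{\sqrt n}\Big(\int_0^t\tilde f\,dN-\int_0^t\tilde f\lambda\Big)\Big|=o_P(1).$$
*If $\|\tilde f\|>0$, then uniformly in $u$, in probability,*
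$$D(u)\to\frac{\langle\tilde f,\psi\rangle}{\|\tilde f\|^2}\,\min\big(u,\,a\|\tilde f\|^2\big).$$

Thus $S(\tau)/\sqrt{V(\tau)}$ is asymptotically equivalent to Neyman's efficient score statistic.

From now on, let $(f_k)$ be the stationary predictable indicators of a countable $\pi$-system that contains the whole space and generates $\mathcal H_{0-}\otimes\mathcal X$. Following the idea of Bierens (1990), one generic direction then suffices for all alternatives.

**Corollary 2.** *In Theorem 4, let $f=\sum_k2^{-k}\xi_kf_k$, with the $\xi_k$ drawn in advance, independently and uniformly on $[-1,1]$. Suppose that $\psi$ is not a linear combination of the scores. Then, for almost every draw, the limiting power of Algorithm 1 against $c\psi$ exceeds $\alpha$ for every $c\ne0$, and tends to one as $|c|\to\infty$.*

### 5.4. Fixed alternatives

Here the null may be infinite-dimensional.

**Theorem 5.** *Let the null consist of stationary predictable intensities $\lambda_\theta$ that depend continuously on $\theta$ in a compact metric space. Let $N$ be stationary and ergodic with finite rate, and suppose that*
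$$\bar{\mathbb E}\sup_\theta\lambda_\theta<\infty,\qquad \max_j\inf_\theta\int|\lambda_j-\lambda_\theta|=o_P(n).$$
*If no $\lambda_\theta$ is an intensity of $N$, then Algorithm 1 rejects with probability tending to one.*

## 6. Examples

### 6.1. Parametric models and the ETAS model

Let $\Theta\subset\mathbb R^m$ be bounded and let the $\lambda_\theta$ be observable and integrable on $(0,\tau]$. Suppose that $|\lambda_\theta-\lambda_{\theta'}|\le|\theta-\theta'|G$ for an observable predictable $G>0$. Suppose also that $\int G$ is finite, and at most $n^C$ with probability tending to one. For an $n^{-C}$-net $(\theta_j)$, the candidates $\lambda_{\theta_j}+n^{-C}G$ satisfy Assumptions A with $K=O(\log n)$. The true parameter may lie on the boundary or be unidentified.

An example is the earthquake model of Ogata (1988),
$$\lambda_\theta(t)=\theta_1+\sum_{0<t_i<t}\frac{\theta_2\,e^{\theta_3m_i}}{t-t_i+\theta_4},$$
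with the magnitudes $m_i$ as covariates. It is enough that $\Theta$ is compact with $\theta_4>0$, that $T$ is at most polynomial in $n$, and that the $m_i$ are i.i.d. with exponential tails. The kernel is not integrable, so this model has no stationary version. It is fitted in Baars et al. (2025, Section 7.1), but lies outside their assumptions.

### 6.2. The nonparametric Hawkes hypothesis

Let $N$ be unmarked and $T=O(n)$. Fix $s>1$ and $r>0$. Let $\mathscr S$ be the set of nonnegative functions in the Hölder ball of order $s$ and radius $r$ on $[0,1]$, extended by zero. Let $\mathscr C(r)$ be the set of completely monotone $g$ on $[0,\infty)$ with $g(0)\le r$ and $\int_0^Tg\le r$. Consider the null
$$\lambda(t)=\mu(t)+\sum_{0<t_i<t}h(t-t_i),\qquad \mu(t)=\mu_1(t/T)+\mu_2(t),\tag{10}$$
where $\mu_1\in\mathscr S$, $\mu_2\in\mathscr C(n)$ and $h\in\mathscr S\cup\mathscr C(r)$ are unknown.

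The class $\mathscr C(r)$ contains exponential and power-law kernels and their mixtures, with branching ratio up to $r$, which may exceed one. The term $\mu_2$ may be random and $\mathcal G_0$-measurable. It can therefore represent excitation by unobserved events before time zero.

As direction, take the indicator that the current gap is shorter than the previous one:
$$f(t)=\mathbf 1\{t-t_{i+1}<t_{i+1}-t_i\},\qquad t\in(t_{i+1},t_{i+2}],\quad i\ge1,\tag{11}$$
and $f=0$ on $[0,t_2]$.

**Theorem 6.** *The null (10) satisfies Assumptions A with $K=O(n^{1/(s+1)})$, so Theorem 1 applies with $B=\log n$ and $L=\log^2n$.*

*Suppose further that $\mu$ and $h$ are absolutely continuous, with $\mu\ge1/C$, $h\le C$, $|\mu'|\le C\mu$ and $|h'|\le Ch$. Then, for the direction (11), there is a $\gamma>0$ depending only on $C$ such that*
$$V(\tau)\ge\gamma N(\tau)/n-o_P(1).$$
*In particular, if $T\ge2Cn$ and $v\le\gamma$, the lower limit of the power against $\lambda(1+cf/\sqrt n)$ is at least $\Phi(|c|\sqrt v-z_{\alpha/2})$.*

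The additional conditions cover exponential and power-law kernels at any branching ratio. A root-$n$ dependence on the previous duration is thus detectable, although neither the kernel nor the baseline is specified.

## 7. Concluding remarks

We have shown that a bracketing condition alone permits asymptotically distribution-free testing with root-$n$ power, and we have identified the critical order of the entropy. The results have some limitations.

First, the theory is asymptotic. We report no simulations, and finite-sample choices of $B$, $L$ and $v$ remain to be studied. The computing time grows with $J$, which is polynomial in $n$ for parametric nulls but larger for (10).

Second, orthogonality in (8) is required on each block. Theorem 2 therefore gives no guarantee against a slow drift of the parameters, which is what a cumulative sum of residuals is suited to detect.

Third, efficiency is proved only for regular ergodic parametric models. Also, Theorem 3 is a worst-case statement. Particular larger classes, such as monotone kernels, may still be testable at the root-$n$ rate.

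## Appendix: Proofs

Write $\int g\,dM=\int g\,dN-\int g\lambda$. Besides the standard martingale calculus of point processes (Brémaud, 1981), we use three published results.

- **Martingale FCLT** (Ethier and Kurtz, 1986, Theorem 7.1.4). Let $X_n$ be square-integrable martingales starting at zero, with jumps bounded by constants tending to zero. If their predictable variations are continuous and $\langle X_n\rangle_u\to u$ in probability for each $u$, then $X_n$ converges weakly to a standard Wiener process.
- **Ergodic theorem** (Krengel, 1985, Section 4.2). Time averages of an integrable stationary ergodic process with values in a separable Banach space converge a.s. in norm to its mean.
- **Hölder entropy** (Kolmogorov and Tikhomirov, 1959). A Hölder ball of order $s$ on $[0,1]$ has uniform $\delta$-entropy $O(\delta^{-1/s})$.

### Proofs of Sections 3 and 4

**Proof of Lemma 1.** The average $J^{-1}\sum_j\Pi_t(\lambda_j)$ starts at one, decays between events at rate $\int_{\mathbb X}\hat\lambda\,d\nu$, and is multiplied by $\hat\lambda(t_i,x_i)$ at each event. It therefore equals $\Pi_t(\hat\lambda)$. On the event in Assumption A(ii),
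$$\Pi_\tau(\hat\lambda)\ge J^{-1}\Pi_\tau(\lambda_{j_0})\ge e^{-2K}\Pi_\tau(\lambda).$$
The process
$$Y_t=\{\Pi_t(\hat\lambda)/\Pi_t(\lambda)\}^{1/2}\exp\{\Delta_t(\hat\lambda,\lambda)/2\}$$
is the stochastic exponential of $\int_0^t(\sqrt{\hat\lambda/\lambda}-1)\,dM$. It is a nonnegative local martingale, so $\mathbb EY_\tau\le1$. On the same event,
$$\Delta(\hat\lambda,\lambda)\le2K+2\log Y_\tau ,$$
and hence $\Delta(\hat\lambda,\lambda)=O_P(K)$. Also $\Delta(\lambda,\lambda_{j_0})\le\int(\lambda_{j_0}-\lambda)\le K$, which gives the first claim.

Next, $\mathbb E\int\lambda=\mathbb EN(\tau)\le n$ and $\int\hat\lambda\le2\int\lambda+2\Delta(\hat\lambda,\lambda)$. This gives the second claim. The third follows by Cauchy–Schwarz. ∎

**Proof of Lemma 2.** Define
$$Z^\pm(t)=\frac1J\sum_j\exp\Big\{\eta\Big(\pm\int_0^tw(\lambda_j-\hat\lambda)-B\Delta_t(\lambda_j,\hat\lambda)\Big)\Big\}.$$
Then $Z^\pm(0)=1$, and $p_b^\pm(j)$ is proportional to the $j$th term of $Z^\pm(\sigma_b)$.

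Fix $t$ in block $b$, and put
$$a_j=\int_{\sigma_b}^tw(\lambda_j-\hat\lambda),\qquad d_j=\int_{\sigma_b}^t(\sqrt{\lambda_j}-\sqrt{\hat\lambda})^2.$$
Since $\lambda_j,\hat\lambda\le\bar\lambda$ and $\int_b\bar\lambda\le L$, we have $d_j\le L$. By Cauchy–Schwarz, $|a_j|\le2B\sqrt{Ld_j}$. Hence $y=\eta(\pm a_j-Bd_j)$ satisfies $|y|\le3\eta B\sqrt{Ld_j}\le1$ and $y^2\le\eta Bd_j/2$. Therefore
$$e^y\le1+y+y^2\le1+\eta(\pm a_j-Bd_j/2).$$
Average over $p_b^\pm$ and use $\log x\le x-1$ to get
$$\log\frac{Z^\pm(t)}{Z^\pm(\sigma_b)}\le\eta\Big(\pm\int_{\sigma_b}^tw(\lambda^\pm-\hat\lambda)-\frac B2\sum_jp_b^\pm(j)d_j\Big).$$
Summing over blocks and over both signs gives
$$\log Z^+(t)+\log Z^-(t)\le\eta\Big(\int_0^tw(\lambda^+-\lambda^-)-\frac B2\Sigma(t)\Big).$$

Truncation implies $w\zeta=B|\zeta|$. So, by (3),
$$R\,w(\lambda^+-\lambda^-)=(wf-w^2-B|\zeta|)\hat\lambda .$$
Finally, keep only term $j$ in $Z^+$ and term $k$ in $Z^-$:
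$$\log Z^+(t)+\log Z^-(t)\ge-2K+\eta\Big(\int_0^tw(\lambda_j-\lambda_k)-B\Delta_t(\lambda_j,\hat\lambda)-B\Delta_t(\lambda_k,\hat\lambda)\Big).$$
Combining the last three displays, with $2K/\eta=36BLK$, gives (4). ∎

**Consequences under $H_0$.** We have $w^2-wf\ge-1/4$. Apply (4) to the pairs $(j,j_0)$ and $(j_0,j)$, and use Lemma 1 and $|\int_0^tw(\lambda_{j_0}-\lambda)|\le BK$. For any index $j$, possibly random, with $\Delta(\lambda_j,\hat\lambda)=O_P(K)$, we obtain
$$\sup_{t\le\tau}\Big|\int_0^tw(\lambda_j-\lambda)\Big|=O_P(BLK+n/R)=o_P(\sqrt n).\tag{A1}$$
This applies to $\hat\jmath$, because $\Delta(\lambda_{\hat\jmath},\hat\lambda)\le\Delta(\lambda_{j_0},\hat\lambda)$.

Next take $j=k=j_0$ in (4) and multiply by $R$. The right side becomes $O_P(RBLK)=o_P(n)$. Thus, uniformly in $t\le\tau$,
$$\frac1n\int_0^twf\hat\lambda\ge V(t)-o_P(1).\tag{A2}$$
Using $w^2-wf\ge-1/4$ in the same inequality gives
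$$R\,\Sigma(\tau)+\int|\zeta|\hat\lambda=O_P(n/B)=o_P(n).\tag{A3}$$
Finally, for any $g$ with $|g|=O(B^2)$, Lemma 1 gives
$$\int|g|\,|\hat\lambda-\lambda|=O_P(B^2\sqrt{nK})=o_P(n).\tag{A4}$$

**Proof of Theorem 1.** Put $X(t)=n^{-1/2}\int_0^{t\wedge\tau}w\,dM$. By (A1), $\sup_{t\le\tau}|S(t)-X(t)|=o_P(1)$. The process $X$ is a square-integrable martingale with jumps at most $B/\sqrt n\to0$. By (A4), its predictable variation $n^{-1}\int_0^tw^2\lambda$ equals $V(t)+o_P(1)$ uniformly in $t\le\tau$.

Since $V$ is continuous and adapted, each $\kappa(u)$ is a stopping time and $V(\kappa(u))=u\wedge V(\tau)$. Since $\hat\lambda>0$, the variation $\langle X\rangle$ is constant wherever $V$ is constant, and then so is $X$, a.s. Consequently $X\circ\kappa$ is a $(\mathcal G_{\kappa(u)})$-martingale with jumps at most $B/\sqrt n$. Its predictable variation is continuous and equals $u\wedge V(\tau)+o_P(1)$.

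We have $\{V(\tau)\le u\}=\{\kappa(u)=\tau\}$, so $V(\tau)$ is a stopping time for this filtration. Enlarge the filtration by the history of $\widetilde W$. Then
$$X(\kappa(u))+\widetilde W(u)-\widetilde W(u\wedge V(\tau))$$
is a martingale with predictable variation $u+o_P(1)$. The martingale FCLT applies to it, and it differs from $W$ by $o_P(1)$ uniformly. ∎

**Proof of Corollary 1.** Taking $j=j_0$ in (7) gives $U\le K+\sum_k2^{-k}|\int f_k\,dM|$ with probability tending to one. The sum has expectation at most $\sqrt n$. So $\mathbb P(U>n^{3/4})\to0$, and Theorem 1 gives the result. ∎

### Proofs of Section 5

**Proof of Theorem 2.** The Girsanov density is
$$\frac{d\mathbb Q}{d\mathbb P}=\prod_{0<t_i\le\tau}\Big(1+\frac{\psi(t_i,x_i)}{\sqrt n}\Big)\exp\Big(-\frac1{\sqrt n}\int\psi\lambda\Big).$$
The process $2^{-N(t)}\exp(\frac12\int_0^t\lambda)$ is a nonnegative local martingale, so $\mathbb E\exp(\frac12\int\lambda)\le2^n$. For large $n$ the density process is therefore dominated by an integrable variable, and it is a true martingale.

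We have $\log(d\mathbb Q/d\mathbb P)\le n^{-1/2}\int\psi\,dM$. Under $\mathbb Q$, the right side is a martingale term of bounded variance plus $n^{-1}\int\psi^2\lambda$, which has bounded mean. So $d\mathbb Q/d\mathbb P$ is bounded in $\mathbb Q$-probability, and this implies contiguity. In particular, Lemma 1 and (A1)–(A4) hold under $\mathbb Q$.

(i) Let $M^{\mathbb Q}$ be $N$ minus its $\mathbb Q$-compensator. By (A1) and (A4), uniformly in $t$,
$$S(t)=\frac1{\sqrt n}\int_0^tw\,dM^{\mathbb Q}+\frac1n\int_0^tw\psi\hat\lambda+o_P(1).$$
The first term has predictable variation $n^{-1}\int_0^tw^2\lambda(1+\psi/\sqrt n)=V(t)+o_P(1)$. The proof of Theorem 1 applies to it and yields $W^0$.

(ii) Evaluate (A2) at $t=\kappa(u)$. The power bound then follows from (i).

(iii) On block $b$,
$$\lambda^+-\lambda^-=\sum_j\big(p_b^+(j)-p_b^-(j)\big)(\lambda_j-\lambda).$$
Use (8), together with $(\sqrt{\lambda_j}-\sqrt\lambda)^2\le2(\sqrt{\lambda_j}-\sqrt{\hat\lambda})^2+2(\sqrt{\hat\lambda}-\sqrt\lambda)^2$, to obtain
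$$\Big|\int\phi(\lambda^+-\lambda^-)\Big|\le2C\,\Sigma(\tau)+4C\Delta(\hat\lambda,\lambda)+2\sum_br_b .$$
By (A3), Lemma 1 and $RK=o(n)$, it follows that
$$\int\phi(f-w)\hat\lambda=R\int\phi(\lambda^+-\lambda^-)+\int\phi\zeta\hat\lambda=o_P(n).$$
Now integrate $w^2\ge2w\phi-\phi^2$ against $\hat\lambda$, and apply (A4). ∎

**Proof of Theorem 3.** For large $n$ we have $0<\lambda_j\le2$, and on $\{\tau=T\}$ the blocks are the unit intervals. On each of them, for $j\ge2$,
$$\int_b(\lambda_j-1)=\epsilon,\qquad \int_b(\sqrt{\lambda_j}-1)^2\ge\frac16\int_b(\lambda_j-1)^2\ge\frac\epsilon6 .$$
This proves (8).

(i) Since $\mathbb P(\tau=T)\to1$, (9) gives $V(\tau)\ge1/2-o_P(1)$. By Theorem 2(i)–(ii), the lower limit of the power is at least $\Phi(c/\sqrt2-z_\alpha)$. The Neyman–Pearson test of rate $1$ against rate $1+\epsilon$ rejects for large $N(T)$ and has this limiting power, so equality holds.

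(ii) Let $\mathbb P_j$ be the null laws and $\mathbb Q$ the alternative, on $[0,T]$. For $j,k\ge2$,
$$\mathbb E_{\mathbb Q}\Big[\frac{d\mathbb P_j}{d\mathbb Q}\frac{d\mathbb P_k}{d\mathbb Q}\Big]=\exp\int_0^T\frac{(\lambda_j-1-\epsilon)(\lambda_k-1-\epsilon)}{1+\epsilon}.$$
The sign functions are orthonormal on each unit interval. So this equals $1$ for $j\ne k$, and is at most $e^{c\sqrt n/2}$ for $j=k$. The $\chi^2$-divergence of $(J-1)^{-1}\sum_{j\ge2}\mathbb P_j$ from $\mathbb Q$ is therefore at most $e^{c\sqrt n/2}/(J-1)\to0$. The two laws merge in total variation, which proves the claim. ∎

**Proof of Theorem 4.**

*Step 1: $w$ is orthogonal to the scores.* Let $z$ be a unit vector, and choose $\theta_j$ within $1/n$ of $\theta_0+z/\sqrt n$. By Taylor's theorem,
$$\lambda_j=\lambda(1+z^\top\dot\ell/\sqrt n)+\rho,\qquad |\rho|\le3G/n.$$
Comparing both $\lambda_j$ and $\lambda$ with the positive part of the first term gives
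$$(\sqrt{\lambda_j}-\sqrt\lambda)^2\le2|\rho|+2|\dot\ell|^2\lambda/n.$$
Hence $\Delta(\lambda_j,\lambda)=O_P(1)$, and (A1) applies to $j$. Since $\int|w\rho|=O_P(B)$, we conclude that
$$\int w\dot\ell\lambda=o_P(n).\tag{A5}$$

*Step 2: most blocks are representative.* Let $\dot\ell_q=\dot\ell\,\mathbf 1\{|\dot\ell|\le q\}$. For large $q$, define
$$\beta_q=\big(\bar{\mathbb E}[\dot\ell\dot\ell_q^\top\lambda]\big)^{-1}\bar{\mathbb E}[\dot\ell f\lambda],\qquad \phi_q=f-\beta_q^\top\dot\ell_q .$$
Then $\|\phi_q-\tilde f\|\to0$ as $q\to\infty$.

On the compact set $\{(r,z):r\ge0,\ |z|=1,\ \theta_0+rz\in\Theta\}$, define
$$Y_{r,z}=\min\big\{G,\ r^{-2}(\sqrt{\lambda_{\theta_0+rz}}-\sqrt\lambda)^2\big\},\qquad Y_{0,z}=\min\{G,(z^\top\dot\ell)^2\lambda/4\}.$$
This is continuous in $(r,z)$. By Assumptions B(ii)–(iii) and dominated convergence, $\bar{\mathbb E}Y_{r,z}$ is positive and continuous. It is therefore at least some $2\delta>0$.

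Integrated over $\mathbb X$, the quantities $\dot\ell\dot\ell_q^\top\lambda$, $\dot\ell f\lambda$, $G$ and $(Y_{r,z})_{r,z}$ form an integrable stationary ergodic process in a separable Banach space. Fix a small $\varepsilon<\delta$. Call a time interval *good* if the average of this process over it is within $\varepsilon$ of the mean.

Call $t$ *$l$-typical* if $[t-l',t]$ and $[t,t+l']$ are good for all $l'\ge l$. By the ergodic theorem, the probability that $0$ is $l$-typical tends to one as $l\to\infty$. A block is good if it contains an $l$-typical point at distance at least $l$ from both ends. The total length of the bad blocks is thus at most
$$\operatorname{Leb}\{t\le T:t\text{ is not }l\text{-typical}\}+2l\Big(1+L^{-1}\int\bar\lambda\Big).$$
The second term is $o_P(n)$ because $L\to\infty$. Letting $l\to\infty$ afterwards shows that the bad blocks have total length $o_P(n)$. Since $\int_{\mathbb X}\lambda\,d\nu$ is stationary and integrable, they also carry $\lambda$-mass $o_P(n)$.

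*Step 3: a lower bound on $V(\tau)$.* Put $\phi=0$ on bad blocks. On a good block put $\phi=f-\beta(b)^\top\dot\ell_q$, where
$$\beta(b)=\Big(\int_b\dot\ell\dot\ell_q^\top\lambda\Big)^{-1}\int_b\dot\ell f\lambda .$$
Then $\int_b\phi\dot\ell\lambda=0$ and $|\phi-\phi_q|\le C_q\varepsilon$ on good blocks. With constants $C$ that depend on $q$, Taylor's theorem gives
$$\Big|\int_b\phi(\lambda_j-\lambda)\Big|\le C\big(|\theta_j-\theta_0|^2+n^{-1}\big)\int_bG .$$
On a good block the average of $Y_{r,z}$ is at least $\delta$, and that of $G$ is bounded. Hence
$$|\theta_j-\theta_0|^2\int_bG\le C\int_b(\sqrt{\lambda_{\theta_j}}-\sqrt\lambda)^2\le2C\int_b(\sqrt{\lambda_j}-\sqrt\lambda)^2+\frac{2C}n\int_bG .$$
So (8) holds with $r_b$ a multiple of $n^{-1}\int_bG$. By (9), Step 2 and the ergodic theorem,
$$V(\tau)\ge a\big(2\langle f,\phi_q\rangle-\|\phi_q\|^2\big)-C_q'\varepsilon-o_P(1).$$
Let $\varepsilon\to0$ and then $q\to\infty$. We obtain $V(\tau)\ge a\|\tilde f\|^2-o_P(1)$.

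*Step 4: conclusion.* By (A5), (A4) and (A2),
$$\frac1n\int w\tilde f\lambda=\frac1n\int wf\lambda+o_P(1)\ge V(\tau)-o_P(1).$$
Expanding the square and using Step 3,
$$\frac1n\int(w-\tilde f)^2\lambda\le a\|\tilde f\|^2-V(\tau)+o_P(1)\le o_P(1).$$
The expansion of $S$ now follows from (A1) and Lenglart's inequality.

By Cauchy–Schwarz, (A4) and the ergodic theorem, uniformly in $t\le\tau$,
$$V(t)=\frac tn\|\tilde f\|^2+o_P(1),\qquad \frac1n\int_0^tw\psi\hat\lambda=\frac tn\langle\tilde f,\psi\rangle+o_P(1).$$
If $\|\tilde f\|>0$, then $\kappa(u)/n\to\min(u/\|\tilde f\|^2,a)$ uniformly in probability. The limit of $D$ follows. ∎

**Proof of Corollary 2.** The $f_k$ span a dense subspace for $\|\cdot\|$, and $\tilde\psi\ne0$. So $\langle f_k,\tilde\psi\rangle\neq0$ for some $k$. Then
$$\langle\tilde f,\psi\rangle=\sum_k2^{-k}\xi_k\langle f_k,\tilde\psi\rangle$$
has a continuous distribution and is a.s. nonzero. By Theorems 2 and 4, under the alternative $c\psi$ the statistic $W(v)/\sqrt v$ is asymptotically normal with unit variance, and its mean is a nonzero multiple of $c$. By contiguity, $U$ has no asymptotic effect. ∎

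**Proof of Theorem 5.** Put
$$d_k(\theta)=\mathbb E\int_0^1f_k\,dN-\bar{\mathbb E}[f_k\lambda_\theta],$$
which is continuous in $\theta$.

Suppose that $d_k(\theta)=0$ for all $k$. The two terms define finite measures on $\mathcal H_{0-}\otimes\mathcal X$ that agree on a generating $\pi$-system, so they are equal. By stationarity, $\mathbb E\int_{\mathbb R}g\,dN=\mathbb E\int_{\mathbb R}g\lambda_\theta$ whenever $g\ge0$ is a function of time multiplied by a stationary predictable process. Such products generate the predictable $\sigma$-field. So $\lambda_\theta$ is an intensity of $N$, contrary to assumption.

By compactness, there is therefore a $k_0$ with
$$\inf_\theta\max_{k\le k_0}2^{-k}|d_k(\theta)|>0.$$
By the ergodic theorem in the space of continuous functions of $\theta$,
$$\frac1n\Big(\int f_k\,dN-\int f_k\lambda_\theta\Big)\to a\,d_k(\theta)$$
uniformly in $\theta$. Every candidate is within $o_P(n)$ of some $\lambda_\theta$ in $L^1$. Hence $U/n$ is bounded away from zero with probability tending to one. ∎

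### Proof of Section 6

**Proof of Theorem 6.**

*Step 1: brackets.* With $\delta=n^{-s/(s+1)}$, the class $\mathscr S$ has strictly positive upper brackets on $[0,1]$ with uniform error $O(\delta)$. Their number is $\exp(O(n^{1/(s+1)}))$. Used for $\mu_1$ and $h$, they contribute $O((T+n)\delta)=O(n^{1/(s+1)})$ to $\int(\lambda_{j_0}-\lambda)$.

A function $g\in\mathscr C(n)$ is a Laplace transform, so it is analytic and bounded by $n$ in the right half-plane. On $[x,2x]$, expand $g$ in powers of $(2t-3x)/x$. By Cauchy's estimate, the $k$th coefficient is at most $n3^{-k}$. Truncate at degree $O(\log n)$ and round the coefficients. This gives $\exp(O(\log^2n))$ upper brackets on $[x,2x]$ with uniform error $n^{-3}$.

The interval $[n^{-3},T]$ is covered by $O(\log n)$ such intervals. On $[0,n^{-3}]$ we use the constant $n$. So $\mathscr C(n)$, and with it $\mathscr C(r)$, has $\exp(O(\log^3n))$ upper brackets with error $O(n^{-2})$ in $L^1[0,T]$. We keep only brackets that approximate a member of the relevant class.

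Inserting these brackets into (10) gives candidates that satisfy Assumptions A with the stated $K$. A member of $\mathscr C(r)$ is at most $r\min(1,1/t)$ on $[0,T]$, and likewise for $\mathscr C(n)$. Hence $\bar\lambda=\max_j\lambda_j$ satisfies $\int\bar\lambda=O(n\log n)$, and there are $O(n/\log n)$ blocks.

*Step 2: reduction to a bounded loss.* Put $y=R(\lambda^+-\lambda^-)$ and
$$\Gamma(y,\lambda)=\lambda\min\{(f-y/\lambda)^2,1\}.$$
Since $B\ge1$, we have $w^2\hat\lambda\ge\Gamma(y,\hat\lambda)$. The function $\Gamma$ is $3$-Lipschitz in its second argument: its derivative is either $1$ or $2fq-q^2$, with $q=f-y/\lambda\in[-1,1]$. By Lemma 1,
$$nV(\tau)\ge\int\Gamma(y,\lambda)-o_P(n).\tag{A6}$$

*Step 3: the loss in one gap.* Continue the process beyond $T$, with $\mu$ held constant and the brackets extended by zero. Fix $i$ with $t_i<\tau$, and put $\rho=\lambda(t_i+)\ge1/C$. On $(t_i,\ t_{i+2}\wedge(t_i+1/\rho)]$, the assumptions on $\mu$ and $h$ give
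$$\rho/C_1\le\lambda\le C_1\rho,\qquad C_1=e^{C^2}+C^2 .$$
Let $y_i$ be $y$ computed with the vectors $p_b^\pm$ in force just after $t_i$. These vectors are $\mathcal G_{t_i}$-measurable. Let $I_i\in[0,C_1]$ be the integral of $\Gamma(y_i,\lambda)$ over $(t_{i+1},\ t_{i+2}\wedge(t_i+1/\rho)]$, taken as zero if this interval is empty.

Condition on $\mathcal G_{t_i}$, and use the coordinates $x=\rho(t-t_{i+1})$ and $z=\rho(t-t_i)$, where $0<x<z<1$. Every candidate has the form (10). Therefore
$$y_i/\rho=A_1(x)+A_2(z)$$
for $\mathcal G_{t_i}$-measurable functions $A_1,A_2$. On the other hand,
$$f\lambda/\rho=F(x,z):=l(x,z)\,\mathbf 1\{2x<z\},\qquad 1/C_1\le l\le C_1 .$$
The conditional density of $\rho(t_{i+1}-t_i)$ at $z-x$, multiplied by the probability of no further event before $t$, is at least $C_1^{-1}e^{-C_1}$. Hence
$$\mathbb E[I_i\mid\mathcal G_{t_i}]\ge C_1^{-2}e^{-C_1}\iint_{0<x<z<1}\min\{(F-A_1-A_2)^2,1\}\,dx\,dz .$$

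Take $x_1\in(.35,.4)$, $x_2\in(.5,.55)$, $z_1\in(.6,.65)$ and $z_2\in(.9,.95)$. Of the four points $(x_j,z_k)$, only $(x_1,z_2)$ satisfies $2x<z$. The alternating sum over these points is zero for $A_1+A_2$, and at least $1/C_1$ in absolute value for $F$. So $|F-A_1-A_2|\ge1/(4C_1)$ at one of them. Integrating over the four variables gives
$$\mathbb E[I_i\mid\mathcal G_{t_i}]\ge\gamma:=C_1^{-2}e^{-C_1}(.05)^2(4C_1)^{-2}.$$

*Step 4: summation.* The variable $I_i$ is $\mathcal G_{t_{i+2}}$-measurable. Splitting into even and odd $i$ gives two martingales with bounded increments, so
$$\sum_{i\ge1:\,t_i<\tau}I_i\ge\gamma N(\tau)-O_P(\sqrt n).$$
The intervals that define the $I_i$ are disjoint. The $i$th lies in $(0,\tau]$ and has $y_i=y$ on it, unless a block ends in $(t_i,t_{i+2})$. Each block end affects at most two indices. There are $o(n)$ blocks, so
$$\int\Gamma(y,\lambda)\ge\gamma N(\tau)-o_P(n).$$
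With (A6), this proves the bound on $V(\tau)$.

Finally, let $T\ge2Cn$. On $\{N(\tau)<n\}$ we have $\int\lambda\ge2n$, whereas $N(\tau)-\int\lambda=O_P(\sqrt n)$. So $N(\tau)=n$ with probability tending to one, and Theorem 2(ii) gives the power bound. ∎
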